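\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\Gc}{\mathring G}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Div}{Div}

\title{A short proof of the local law for random band matrices\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

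\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hermitian Gaussian band matrix on $(\Z/L\Z)^d$ with a smooth variance profile of width $W\ge L^c$, and let $G(z)=(H-z)^{-1}$. Using $T$-expansions of arbitrarily high order, Yang, Yau and Yin proved for $d\ge 8$ the local law $|G_{xy}-m\delta_{xy}|^2\prec W^{-2}(|x-y|+W)^{2-d}$ in the bulk, down to $\im z= W^{2+\e}/L^2$. We give a short self-contained proof, valid for all $d\ge4$. It follows a single matrix, $(|G_{xy}|^2)$, along the Brownian flow. The graph expansions and the loop hierarchy of earlier proofs are replaced by one integration by parts identity and the Gaussian inequalities of Poincar\'e and Meyer.
\end{abstract}

\tableofcontents

\section{Introduction}

A random band matrix is a Hermitian matrix indexed by a $d$-dimensional lattice of side $L$, with independent entries that are negligible between sites much farther apart than the band width $W$. It is a standard model of the Anderson transition. Its bulk eigenvectors are expected to be delocalized once $W$ exceeds a threshold of order $\sqrt L$ for $d=1$, of order $\sqrt{\log L}$ for $d=2$, and of order one for $d\ge3$. Most rigorous results on the delocalized side come from local laws for the Green's function; see \cite{EKYY,YY} for early results and \cite{YauYin,ER,DYYY2} for $d=1,2$.

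Yang, Yau and Yin \cite{I,II} proved a local law with sharp spatial decay for $d\ge8$ and $W\ge L^c$, with $c>0$ arbitrarily small. They expand the $T$-variable $|m|^2\sum_as_{xa}|G_{ay}|^2$ to arbitrarily high order, while preserving several connectivity properties of the resulting graphs and proving a cancellation for the self-energy at each order. Dubova, Yang, Yau and Yin \cite{DYYY3} later treated block variance profiles in all dimensions $d\ge3$, down to smaller spectral scales. They combine the hierarchy of resolvent loops of \cite{YauYin} with a graph expansion of high moments. Arguments that avoid long loops were found by Fan, Yang and Yin \cite{FYY} for one-dimensional power-law profiles, and by Lai and Yang \cite{LY} for $d=2$. The latter authors expect their method to simplify the case $d\ge3$ as well, and leave this to future work.

Here we reprove the local law of \cite{I,II} without $T$-expansions, self-energies, a loop hierarchy, or expansions of high moments. No estimate from the literature on band matrices is assumed.

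\subsection{The model and the local law}

We regard $\Z_L^d:=(\Z\cap(-L/2,L/2])^d$ as a torus, so differences of sites are taken modulo $L$. We write $|x|$ for the periodic $\ell^\infty$ distance from $x$ to $0$, and $\jb x:=|x|+W$. The model is that of \cite{I,II}.

\begin{assumption}[Random band matrix]\label{assH}
The entries $h_{xy}=\overline h_{yx}$ of $H$ are centered Gaussian variables, independent up to this symmetry. They are real for $x=y$ and circularly symmetric complex for $x\ne y$. Their variances $s_{xy}=\E|h_{xy}|^2=f_{W,L}(x-y)$ form a symmetric doubly stochastic matrix $S$.
\end{assumption}

\begin{assumption}[Variance profile]\label{assS}
With a normalizing constant $Z_{W,L}$,
\[
f_{W,L}(x)=\frac1{(2\pi)^dZ_{W,L}}\int_{\R^d}\psi(Wp)e^{\ii p\cdot x}\,\dd p,\qquad x\in\Z_L^d .
\]
Here $\psi$ is a fixed real even Schwartz function such that $\psi(0)=1$, $|\psi|\le1$, and $\psi(p)\le\max\{1-c_\psi|p|^2,1-c_\psi\}$ for some $c_\psi>0$.
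\end{assumption}

For $\im z>0$ let $G(z):=(H-z)^{-1}$, and let $m(z)$ be the solution of $z=-m-m^{-1}$ with $\im m>0$. Put
\[
B_{xy}:=W^{-2}\jb{x-y}^{2-d}.
\]

\begin{theorem}[Local law]\label{main}
Fix $d\ge4$ and $c_w,\e,\kappa,\tau,D>0$. Let Assumptions \ref{assH} and \ref{assS} hold, with $L^{c_w}\le W\le L$ and $L$ large enough. Then, with probability at least $1-L^{-D}$, the bounds
\begin{gather}
|G_{xy}(z)-m(z)\delta_{xy}|^2\le W^\tau B_{xy},\label{locallaw}\\
\bigg|\sum_{a,b}s_{xa}|G_{ab}(z)|^2s_{by}-\Big(\frac{|m(z)|^2S^2}{1-|m(z)|^2S}\Big)_{xy}\bigg|\le W^{\tau-d/8}B_{xy}\label{diffusion}
\end{gather}
hold simultaneously for all $x,y\in\Z_L^d$ and all $z$ with $|\re z|<2-\kappa$ and $W^{2+\e}/L^2\le\im z\le1$.
\end{theorem}

For $d\ge8$, \eqref{locallaw} is Theorem 1.3 of \cite{II}, which is also Theorem 1.4 of \cite{I}. It contains Theorem 3.6 of \cite{II}, where the same bound is derived from an $n$-th order $T$-expansion under an $n$-dependent restriction on $L$. The bound \eqref{diffusion} is quantum diffusion to leading order, with high probability. Since the proof bypasses the $T$-expansion, it does not produce that expansion or the all-order formula for the expected $T$-variable in \cite{I}. It also does not reach $d=3$ or $\im z<W^2/L^2$.

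\subsection{Main ideas}

We let $H$ grow from $0$ as a Brownian motion and move $z$ along a characteristic, as in \cite{SW,DY,YauYin}. At time $t$, $\im z$ is of order $\eta_t=1-t$. The matrix $P=(|G_{xy}|^2)$ satisfies $\partial_tP=PSP$ up to a martingale and a drift, so it should stay close to $(1-tS)^{-1}$. We control the martingale with a form of the contraction inequality of \cite{DYYY3}. Two difficulties remain. To our knowledge, the use of Meyer's inequality for the first and of a truncated propagator for the second is new.

\emph{The light weight term.} The drift contains $\sum_{a,b}G_{xa}G_{ay}s_{ab}(G_{bb}-m)$. Taking absolute values here loses the decay in $|x-y|$, and this is why \cite{DYYY3} needs graphs. We apply the $GG$ expansion of \cite{I,II} to the sum itself instead of its moments, and always at the vertex next to $y$. Each step gains a small factor and leaves behind a Gaussian divergence. Meyer's inequality bounds all moments of this divergence at once. It costs a factor of about $\eta_t^{-1/2}$, which is what we can afford.

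\emph{Stability.} The linearized equation multiplies an error made at time $s$ by a propagator on each side. One propagator is harmless, but two may lose a factor $\eta_s/\eta_t$. For the mean of $P$, reflection symmetry reduces the loss to one scalar, and Ward's identity bounds that scalar. For the fluctuation, we truncate the Neumann series of one of the two propagators. The truncation error involves only averages of $P$ over the diffusive length $W\eta_s^{-1/2}$. For $d\ge4$ these averages concentrate by the Poincar\'e inequality. That inequality was applied to resolvents of the Anderson model in \cite{BDH}.

\medskip
Section \ref{sec tools} collects the tools. Section \ref{sec proof} derives Theorem \ref{main} from three lemmas. Section \ref{sec err} bounds the error terms of the flow, and Sections \ref{sec high} and \ref{sec cont} prove the three lemmas. The appendix contains the Fourier analysis of $S$.

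\section{Basic tools}\label{sec tools}

We may assume $W^{1+\e/2}\le L\le W^{1/c_w}$, since otherwise the range of $z$ is empty. The notation $a\lesssim b$ means $|a|\le Cb$ with $C$ independent of $W$, $L$, times and sites. \emph{Inequalities between matrices are entrywise, while products and powers of matrices are matrix products.} A translation invariant matrix $K$ is identified with its kernel, $K_{xy}=K(x-y)$. All such matrices commute.

An event holds with high probability (w.h.p.) if, for each $D>0$, it fails with probability at most $W^{-D}$ for large $W$. We write $\xi\prec\zeta$ or $\xi=\OO_\prec(\zeta)$ if $|\xi|\le W^\tau\zeta$ w.h.p.\ for each $\tau>0$. The probability bounds are uniform in times, sites and the parameter $m$ below.

For deterministic $\zeta$, the moment bounds $\|\xi\|_p\prec\zeta$ for all fixed $p$ imply $\xi\prec\zeta$. The converse holds if $|\xi|\le W^C$ and $\zeta\ge W^{-C}$, which is the case whenever we use it. Hence deterministic bounds pass through expectations and, by Minkowski's inequality, through time integrals.

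\subsection{Deterministic estimates}

All times lie in $[0,t_*]$, where $t_*:=1-W^2/L^2$. Define
\[
\eta_t:=1-t,\qquad \ell_t:=W\eta_t^{-1/2}\le L,\qquad \Theta_t:=\frac S{1-tS},\qquad
\Phi_t(x):=\frac{W^{-2}\jb x^{2-d}}{(1+|x|/\ell_t)^5}.
\]
Note that $\int_0^{t_*}\eta_s^{-1}\dd s\prec1$, and that $\Phi_s\le\Phi_t\le W^{-d}$ for $s\le t$. We will often use that
\begin{equation}\label{doubling}
\Phi_t(a)\lesssim\Phi_t(x)\qquad\text{if }|a|\ge|x|/2 .
\end{equation}

\begin{lemma}\label{lem Phi}
For $s\le t$, $r\ge0$ and $j\in\{0,2\}$,
\begin{gather}
\sum_{|a|\le r}\jb a^j\Phi_t(a)\lesssim W^{-2}\big((r+W)\wedge\ell_t\big)^{j+2},\qquad
(\jb x\wedge\ell_t)^{j+2}\,\Phi_s(x)\lesssim\ell_s^{j+2}\,\Phi_t(x),\label{sums}\\
\Phi_s\Phi_t\lesssim\eta_s^{-1}\Phi_t .\label{conv}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows by summing over shells, since $j+2<5$. For the second, $\Phi_s(x)/\Phi_t(x)=q^5$, where $q=(1+|x|/\ell_t)/(1+|x|/\ell_s)$ satisfies $q\le1$ and $(\jb x\wedge\ell_t)q\le2\ell_s$. Next consider $\sum_a\Phi_s(x-a)\Phi_t(a)$. By \eqref{doubling} and \eqref{sums}, the terms with $|a|\ge|x|/2$ contribute $\OO(\eta_s^{-1}\Phi_t(x))$. The others contribute at most $C\Phi_s(x)W^{-2}(\jb x\wedge\ell_t)^2\lesssim\eta_s^{-1}\Phi_t(x)$.
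\end{proof}

\begin{definition}[Local functions]
A deterministic function $w$ on $(\Z_L^d)^n$, $n\ge2$, is local if for every $D>0$,
\[
|w(a_1,\dots,a_n)|\le C_DW^{-(n-1)d}\Big(1+\max_{i,j}|a_i-a_j|/W\Big)^{-D}.
\]
For $n=2$ we speak of a local matrix.
\end{definition}

By the triangle inequality, $w$ stays local if we apply a local matrix to one of its variables. It also stays local if we multiply it by $K_{a_ia_{n+1}}$, with $K$ local and $a_{n+1}$ a new variable. Since $\Phi_0(x)=W^{-d}(1+|x|/W)^{-d-3}$, a local function satisfies
\begin{equation}\label{root}
|w(a_1,\dots,a_n)|\lesssim\prod_{j\ne i}\Phi_0(a_j-a_i)\qquad\text{for each }i.
\end{equation}
In particular, \eqref{conv} gives $|K|(I+\Phi_t)\lesssim\Phi_t$ for every local matrix $K$.

From now on, $m$ without an argument is a number with $|m|=1$ and $\im m\ge c_\kappa$, where $c_\kappa>0$ depends only on $\kappa$. The next lemma is proved in Appendix \ref{app}. Profiles of the form (ii) were suggested in the introduction of \cite{DYYY3}.

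\begin{lemma}\label{lem kernel}
\begin{itemize}
\item[(i)] The matrices $S$ and $(1-tm^2S)^{-1}-I$ are local.
\item[(ii)] We have $S=AS'A$, where $A$ and $S'$ are real, symmetric, translation invariant and local, and $A$ is nonnegative with row sums $1$.
\item[(iii)] We have $0\le\Theta_t\lesssim\Phi_t$, and all entries of $(\eta_t\Theta_t)^d$ are $\OO(\ell_t^{-d})$.
\item[(iv)] We have $\Theta_t^2(x)\prec W^{-2}\jb x^2\Phi_t(x)$. If $|a|\le|x|/2$, then
\[
|\Theta_t^2(x+a)+\Theta_t^2(x-a)-2\Theta_t^2(x)|\lesssim W^{-2}\jb a^2\Phi_t(x).
\]
\end{itemize}
\end{lemma}

\subsection{Gaussian inequalities}

Let $\xi$ be a standard Gaussian vector in $\R^n$ and let $2\le p<\infty$. For bounded Lipschitz maps $g:\R^n\to\mathbb C$ and $v:\R^n\to\mathbb C^n$, with derivatives $g'$ and $v'$,
\[
\|g-\E g\|_p\le C_p\big\||g'|\big\|_p,\qquad
\|\xi\cdot v-\operatorname{div}v\|_p\le C_p\big\||v|+\|v'\|_{\HS}\big\|_p .
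\]
Here $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm, and $C_p$ does not depend on $n$. The first bound is the $L^p$ Poincar\'e inequality \cite{Pisier}. The second is Meyer's inequality \cite{Meyer}; see \cite[Section 1.5]{Nualart}.

We restate them for a matrix $(h_{ab})$ distributed as $\sqrt tH$, $t\le1$. For a function $g$ of a Hermitian matrix, define $\partial_{ab}g$ by $\dd g=\sum_{a,b}\partial_{ab}g\,\dd h_{ab}$. Thus $\partial_{ab}G_{xy}=-G_{xa}G_{by}$. For an array $u=(u_{ab})$ of such functions, put
\[
|\nabla g|^2:=\sum_{a,b}s_{ab}|\partial_{ab}g|^2,\qquad
\Div u:=\sum_{a,b}(h_{ab}-ts_{ab}\partial_{ba})u_{ab}.
\]
Write the matrix as $\sqrt t\sum_\alpha\xi_\alpha E_\alpha$, with Hermitian $E_\alpha$ satisfying $\sum_\alpha(E_\alpha)_{ab}(E_\alpha)_{a'b'}=s_{ab}\delta_{ab'}\delta_{ba'}$. Taking $v_\alpha=\sqrt t\sum_{a,b}(E_\alpha)_{ab}u_{ab}$, we obtain
\begin{align}
\|g-\E g\|_p&\le C_p\big\||\nabla g|\big\|_p,\label{poincare}\\
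\|\Div u\|_p&\le C_p\Big\|\Big(\sum_{a,b}s_{ab}\big(|u_{ab}|^2+|\nabla u_{ab}|^2\big)\Big)^{1/2}\Big\|_p .\label{meyer}
\end{align}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Let $H_t$ be the Hermitian Brownian motion with $H_0=0$ and $H_1$ distributed as $H$. We keep the notation $h_{ab}$ for its entries. Set
\[
z_t:=-tm-m^{-1},\qquad G_t:=(H_t-z_t)^{-1},\qquad \Gc_t:=G_t-m,\qquad (P_t)_{xy}:=|(G_t)_{xy}|^2 .
\]
Then $G_0=m$ and $\im z_t=\eta_t\im m$. In particular $\|G_t\|\lesssim\eta_t^{-1}\le W^C$. Ward's identity reads $G_t^*G_t=G_tG_t^*=\im G_t/\im z_t$. We drop the time index when it is clear. It\^o's formula gives
\begin{equation}\label{defX}
\dd G=-G(\dd H)G+X\dd t,\qquad X_{xy}:=\sum_{a,b}s_{ab}G_{xa}G_{ay}\Gc_{bb}.
\end{equation}
Hence $P$ has drift $PSP+\mathcal E$, where $\mathcal E_{xy}:=2\re(\overline G_{xy}X_{xy})$. The matrix $K_t=(1-tS)^{-1}$ solves $\partial_tK=KSK$ with $K_0=P_0$. Using $S=AS'A$, we find that
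\[
\Delta_t:=A\big(P_t-(1-tS)^{-1}\big)A
\]
satisfies $\Delta_0=0$ and
\begin{equation}\label{flow}
\dd\Delta_t=(\Theta_t\Delta_t+\Delta_t\Theta_t+F_t)\,\dd t+\dd M_t,
\end{equation}
where
\[
F:=\Delta S'\Delta+A\mathcal EA,\qquad \dd M_{xy}:=\sum_{a,b}\partial_{ab}\Delta_{xy}\,\dd h_{ab}.
\]

For a fixed final time $t$ and $s\le t$, the propagator is
\begin{equation}\label{defU}
U_s:=\frac{1-sS}{1-tS}=I+(t-s)\Theta_t=\big(I-(t-s)\Theta_s\big)^{-1}.
\end{equation}
It satisfies $(\partial_s+\Theta_s)U_s=0$ and $U_t=I$. Therefore, for $t_0\le t$,
\begin{equation}\label{duhamel}
\Delta_t=U_{t_0}\Delta_{t_0}U_{t_0}+\int_{t_0}^tU_s(F_s\,\dd s+\dd M_s)U_s .
\end{equation}
Since $t-s\le\eta_s$, Lemma \ref{lem kernel}(iii) and \eqref{conv} give
\begin{equation}\label{Ubound}
U_s\Phi_s\lesssim\Phi_t,\qquad U_s\Phi_sU_s\lesssim(\eta_s/\eta_t)\Phi_t .
\end{equation}

We fix the parameters
\[
\lambda:=W^{d/20},\qquad \rho:=W^{-d/8},\qquad \Psi:=\lambda W^{-d/2}.
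\]
They satisfy
\begin{equation}\label{param}
\lambda^4\Psi=\rho^2,\qquad \lambda\rho=W^{-d/80}\rho^{1/2},\qquad W^{-d}\le\Psi^2\le W^{-d/2}.
\end{equation}
The quantities to be controlled, and the event of the bootstrap, are
\begin{gather*}
\Lambda_t:=\max_{x,y}\frac{|(\Gc_t)_{xy}|}{\sqrt{\Phi_t(x-y)}},\qquad
J_t:=\max_{x,y}\frac{|(\Delta_t)_{xy}|}{\Phi_t(x-y)},\\
\Omega_t:=\{\Lambda_s\le\lambda\text{ and }J_s\le\rho^{1/2}\text{ for all }s\le t\}.
\end{gather*}
If $\Lambda_t\le\lambda$, then all entries of $\Gc_t$ are at most $\Psi$ in modulus. The theorem follows from three lemmas. Lemma \ref{lem high} is proved in Section \ref{sec high}, and the other two in Section \ref{sec cont}.

\begin{lemma}[Entrywise estimate]\label{lem entry}
We have $\one(\Omega_t)\Lambda_t\prec1$.
\end{lemma}

\begin{lemma}[High moment estimate]\label{lem high}
If $\Omega_t$ holds w.h.p., then $J_t\prec\rho$.
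\end{lemma}

\begin{lemma}[Continuity estimate]\label{lem cont}
Let $t_0\le t_1$ with $\eta_{t_0}\le\lambda\eta_{t_1}$. If $\Omega_{t_0}$ holds w.h.p.\ and $J_{t_0}\prec\rho$, then $\Omega_{t_1}$ holds w.h.p.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Lambda_0=J_0=0$, the event $\Omega_0$ always holds. Apply Lemmas \ref{lem high} and \ref{lem cont} alternately at the times $(1-\lambda^{-j})\wedge t_*$, $j=0,1,\dots$. As $L\le W^{1/c_w}$, we reach $t_*$ in a bounded number of steps. So $\Omega_{t_*}$ holds w.h.p., and Lemmas \ref{lem entry} and \ref{lem high} give $\Lambda_t\prec1$ and $J_t\prec\rho$ for every $t\le t_*$. By Lemma \ref{lem kernel}(ii),
\begin{equation}\label{SPS}
|SP_tS-S\Theta_t|=|S'A\Delta_tAS'|\lesssim J_t\Phi_t .
\end{equation}

Given $z$ as in the theorem, choose $t=|m(z)|^2$ and $m=m(z)/|m(z)|$. On this domain $\im m(z)\ge c_\kappa$ and $|m(z)|<1$, so $\im m\ge c_\kappa$. The equation for $m(z)$ gives
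\[
1-t=\frac{|m(z)|^2\im z}{\im m(z)}\ge c_\kappa\im z\ge \frac{W^2}{L^2},\qquad z_t=\sqrt t\,z .
\]
Thus $G(z)$ has the law of $\sqrt t\,G_t$, and $m(z)=\sqrt t\,m$. Since $\Phi_t\le B$, the bounds \eqref{locallaw} and \eqref{diffusion} hold w.h.p.\ for each $z$ and each $\tau>0$. Their left sides are Lipschitz in $z$ with constant $W^C$, and their right sides are at least $W^{-C}$. A union bound over a net of polynomial size finishes the proof.
\end{proof}

\section{Estimates of the error terms}\label{sec err}

In the first two subsections the time $t$ is fixed, and we write $\eta,\ell,\Phi,\Theta,\Lambda$ without an index.

\subsection{The light weight term}

Let $\gamma_{xy}:=\delta_{xy}+\lambda\sqrt{\Phi_{xy}}$. Then $\gamma_{xy}^2\lesssim\lambda^2(I+\Phi)_{xy}$, so \eqref{conv} gives
\begin{equation}\label{gammaconv}
\sum_{b,c}\gamma_{xb}^2\,s_{bc}\,\gamma_{cy}^2\lesssim\lambda^4\eta^{-1}\Phi_{xy}\le\lambda^2\eta^{-1}\gamma_{xy}^2 .
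\end{equation}

\begin{lemma}\label{lem LW}
The matrix $X$ in \eqref{defX} satisfies $\one(\Lambda\le\lambda)X_{xy}\prec\lambda^2\Psi\eta^{-1}\gamma_{xy}$.
\end{lemma}

\begin{proof}
Take $n\ge2$ summation variables, called vertices. Arrange them into one directed path from $x$ to $y$, passing through at least one vertex, and disjoint directed cycles. Each vertex then has one incoming and one outgoing edge. Give each edge $i\to j$ the factor $G_{ij}$, except that a cycle of length one at $i$ gets $\Gc_{ii}$. A \emph{term of order $n$} is the product of these factors and a local function $w$ of the vertices, summed over all values of the vertices. Distinct vertices may take the same value. For example, $X_{xy}$ is a term of order $2$, with path $x\to a\to y$, a cycle at $b$, and $w=s_{ab}$.

\medskip\noindent{\bf Step 1: the expansion.}
Let $\Gamma$ be a term of order $n$ whose path ends with $e\to b\to y$. Here $e$ is a vertex or the endpoint $x$. Let $R$ be the product of the other edge factors, none of which involves the variable $b$. Put $Z_b:=G_{eb}G_{by}R$. The definition of $z_t$ gives $G=m-mH_tG-tm^2G$, which we insert for the factor $G_{by}$. Since
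\[
-\partial_{cb}(G_{eb}G_{cy}R)=G_{bb}Z_c+G_{cc}Z_b-G_{eb}G_{cy}\partial_{cb}R,
\]
we obtain the identity
\begin{align*}
Z_b-tm^2\sum_cs_{bc}Z_c={}&m\delta_{by}G_{eb}R-m\sum_c(h_{bc}-ts_{bc}\partial_{cb})(G_{eb}G_{cy}R)\\
&+tm\sum_cs_{bc}\big(\Gc_{bb}Z_c+\Gc_{cc}Z_b-G_{eb}G_{cy}\partial_{cb}R\big).
\end{align*}
Let $w'$ be the local function obtained by applying $(1-tm^2S)^{-1}$ to the variable $b$ of $w$. Multiply the identity by $w'$ and sum over all vertices. As $S$ is symmetric, the left side becomes $\Gamma$. Hence
\begin{equation}\label{expand}
\Gamma=mY_y-m\Div u+\Gamma',\qquad Y_b:=\sum_{\text{vertices other than }b}w'\,G_{eb}R,\qquad u_{bc}:=Y_bG_{cy},
\end{equation}
where $\Gamma'$ comes from the second line.

We check that $\Gamma'$ is a sum of $n+1$ terms of order $n+1$, with new vertex $c$ and local function $tm\,w's_{bc}$. This is clear for $\Gc_{bb}Z_c$ and $\Gc_{cc}Z_b$. When $\partial_{cb}$ acts on one of the $n-1$ edges $i\to j$ of $R$, the edges $i\to j$ and $b\to y$ are replaced by $i\to c\to y$ and $b\to j$. Each vertex still has one incoming and one outgoing edge. No new cycle of length one appears, because the vertex $j$ is not $b$.

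\medskip\noindent{\bf Step 2: the size of $Y_b$.}
The quantity $[g]:=|g|+\lambda^{-1}\eta^{1/2}|\nabla g|$ is subadditive and submultiplicative. On $\{\Lambda\le3\lambda\}$ we have $|G_{ij}|\lesssim\gamma_{ij}$, and by \eqref{gammaconv},
\begin{equation}\label{gradG}
|\nabla G_{ij}|^2=(PSP)_{ij}\lesssim\lambda^4\eta^{-1}\Phi_{ij}.
\end{equation}
Hence $[G_{ij}]\lesssim\gamma_{ij}$ and $[\Gc_{ii}]\lesssim\Psi$. We claim that
\begin{equation}\label{Ybound}
[Y_b]\lesssim\Psi^{n-1}\gamma_{xb}\qquad\text{on }\{\Lambda\le3\lambda\}.
\end{equation}
By \eqref{root}, we may drop $w'$ and sum each vertex other than $b$ against the measure $\mu=\Phi_0(\cdot-b)$, whose mass is $\OO(1)$. For every site $i$, \eqref{conv} gives
\[
\|\gamma_{i\,\cdot}\|_{L^2(\mu)}\lesssim\lambda\sqrt{\Phi_{ib}}\le\min\{\Psi,\gamma_{ib}\}.
\]
In particular, the kernel $\gamma$ has Hilbert--Schmidt norm $\OO(\Psi)$ on $L^2(\mu)$. By the Cauchy--Schwarz inequality, a cycle with $r\ge2$ vertices contributes $\OO(\Psi^r)$. A cycle of length one contributes $\OO(\Psi)$. The path from $x$ to $b$, with $r\ge0$ intermediate vertices, contributes $\OO(\gamma_{xb}\Psi^r)$. Multiplying these bounds proves \eqref{Ybound}. The same argument with $w$ in place of $w'$ gives
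\begin{equation}\label{crude}
|\Gamma|\lesssim L^d\Psi^{n-1}\qquad\text{on }\{\Lambda\le3\lambda\}.
\end{equation}

\medskip\noindent{\bf Step 3: the divergence.}
Let $\chi:=\min\{1,(3-\Lambda/\lambda)_+\}$, a Lipschitz function of $H_t$. By \eqref{gradG}, $|\nabla\Lambda|\lesssim\lambda^2\eta^{-1/2}$ almost everywhere on $\{\Lambda\le3\lambda\}$, so $[\chi]\lesssim1$. Therefore $[\chi u_{bc}]\lesssim\Psi^{n-1}\gamma_{xb}\gamma_{cy}$ almost everywhere. On the open set $\{\Lambda<2\lambda\}$ we have $\Div u=\Div(\chi u)$. By Meyer's inequality \eqref{meyer} and \eqref{gammaconv},
\[
\|\one(\Lambda\le\lambda)\Div u\|_p\lesssim\lambda\eta^{-1/2}\Psi^{n-1}\Big(\sum_{b,c}\gamma_{xb}^2s_{bc}\gamma_{cy}^2\Big)^{1/2}\lesssim\lambda^2\Psi^{n-1}\eta^{-1}\gamma_{xy}.
\]
Together with \eqref{expand} and \eqref{Ybound}, this gives $\Gamma=\Gamma'+\OO_\prec(\lambda^2\Psi\eta^{-1}\gamma_{xy})$ on $\{\Lambda\le\lambda\}$. Start from $X_{xy}$ and repeat, until the order $n$ satisfies $L^d\Psi^{n-1}\le\Psi\min_{x,y}\gamma_{xy}$. This takes a bounded number of steps, and \eqref{crude} bounds the remaining terms.
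\end{proof}

\subsection{Gradient estimates}

The first bound below controls the martingale, and the second will be used in the Poincar\'e inequality. The Cauchy--Schwarz argument follows the idea of the contraction inequalities in \cite{DYYY3}.

\begin{lemma}\label{lem grad}
On $\{\Lambda\le\lambda\}$,
\begin{equation}\label{grad}
|\nabla\Delta_{xy}|\lesssim\rho\,\eta^{-1/2}\Phi_{xy},\qquad
\eta^{2d}\,|\nabla(\Theta^d\Delta\Theta^d)_{xy}|\lesssim\rho\,\Phi_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
The left sides equal $|\nabla(VPV)_{xy}|$ with $V=A$ and $V=(\eta\Theta)^dA$, respectively. In both cases $V$ is nonnegative and symmetric, and $V(I+\Phi)\lesssim\Phi$ by \eqref{conv}. Since $P\lesssim\lambda^2(I+\Phi)$, each of $VP$, $SPV$ and $VPV$ is $\OO(\lambda^2\Phi)$.

Let $V_x$ be the diagonal matrix with entries $(V_{xa})_a$, and put
\[
\nu:=\max_x\|GV_x^{1/2}\|^2=\max_x\|V_x^{1/2}G\|^2,\qquad \mathcal C:=GV_yG^*V_xG .
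\]
The two maxima agree because $G$ is normal. From $(VPV)_{xy}=\tr(V_xGV_yG^*)$ we get $\partial_{ab}(VPV)_{xy}=-(\mathcal C+\mathcal C^*)_{ba}$. The Cauchy--Schwarz inequality gives the two bounds
\[
|\mathcal C_{ba}|^2\le(VP)_{xa}\sum_c|(GV_yG^*V_x^{1/2})_{bc}|^2,\qquad
|\mathcal C_{ba}|^2\le(PV)_{by}\sum_c|(V_y^{1/2}G^*V_xG)_{ca}|^2 .
\]
We use the first when $|a-x|\ge|x-y|/2$, in which case $(VP)_{xa}\lesssim\lambda^2\Phi_{xy}$. Otherwise $|a-y|\ge|x-y|/2$, and we use the second, together with $\sum_bs_{ab}(PV)_{by}\lesssim\lambda^2\Phi_{xy}$. Since $\|V_y^{1/2}G^*V_x^{1/2}\|_{\HS}^2=(VPV)_{xy}$, we obtain
\begin{align*}
|\nabla(VPV)_{xy}|^2\le4\sum_{a,b}s_{ab}|\mathcal C_{ba}|^2
&\lesssim\lambda^2\Phi_{xy}\big(\|GV_yG^*V_x^{1/2}\|_{\HS}^2+\|V_y^{1/2}G^*V_xG\|_{\HS}^2\big)\\
&\lesssim\lambda^4\nu\,\Phi_{xy}^2 .
\end{align*}
For $V=A$, Ward's identity gives
\[
\nu\lesssim\eta^{-1}\max_x\|V_x^{1/2}GV_x^{1/2}\|_{\HS}=\eta^{-1}\max_x\sqrt{(APA)_{xx}}\lesssim\eta^{-1}\Psi .
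\]
For $V=(\eta\Theta)^dA$, the bound $\|G\|\lesssim\eta^{-1}$, Lemma \ref{lem kernel}(iii) and $d\ge4$ give
\[
\nu\lesssim\eta^{-2}\ell^{-d}=W^{-d}\eta^{d/2-2}\le\Psi .
\]
Both claims now follow from $\lambda^4\Psi=\rho^2$.
\end{proof}

\subsection{Integrated errors}

\begin{corollary}\label{cor force}
We have
\begin{equation}\label{Fbound}
\one(\Omega_s)F_s\prec\rho\,\eta_s^{-1}\Phi_s .
\end{equation}
Moreover, let $Q_s,Q_s'$ be deterministic nonnegative matrices, continuous in $s\in[t_0,t]$. If $Q_s\Phi_sQ_s'\lesssim\beta\Phi_t$ for a deterministic $\beta\ge1$, then
\begin{equation}\label{force}
\one(\Omega_t)\int_{t_0}^tQ_s(F_s\,\dd s+\dd M_s)Q_s'\prec\beta\rho\,\Phi_t .
\end{equation}
\end{corollary}

\begin{proof}
On $\Omega_s$, \eqref{conv} gives $|\Delta_sS'\Delta_s|\lesssim\rho\,\eta_s^{-1}\Phi_s$. Lemma \ref{lem LW} gives $\one(\Omega_s)\mathcal E_s\prec\lambda^4\Psi\eta_s^{-1}(I+\Phi_s)$. Since $A$ is local, \eqref{Fbound} follows.

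On $\Omega_t$ we may insert $\one(\Omega_s)$ into the integral in \eqref{force}. The drift is then $\OO_\prec(\beta\rho\,\eta_s^{-1}\Phi_t)$. By \eqref{grad} and the triangle inequality, the quadratic variation of the $(x,y)$ entry of the martingale grows at rate
\[
\one(\Omega_s)|\nabla(Q_s\Delta_sQ_s')_{xy}|^2\lesssim\eta_s^{-1}\big(\beta\rho\,\Phi_t(x-y)\big)^2 .
\]
We conclude with the Burkholder--Davis--Gundy inequality and $\int_0^t\eta_s^{-1}\dd s\prec1$.
\end{proof}

\section{High moment estimate}\label{sec high}

We prove Lemma \ref{lem high} by bounding the mean and the fluctuation of $\Delta_t$ separately. Throughout this section $\Omega_t$ holds w.h.p. Hence for $s\le t$, both $F_s$ and $\E F_s$ are $\OO_\prec(\rho\,\eta_s^{-1}\Phi_s)$.

\subsection{The mean}

We need a summation by parts of the kind applied to self-energies in \cite[Lemma 6.2]{I}.

\begin{lemma}\label{lem even}
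Let $s\le t$, and let $K$ be an even kernel with $|K|\le\Phi_s$ and $\sigma:=\sum_aK(a)$. Then $\Theta_t^2K-\sigma\Theta_t^2\prec\eta_s^{-2}\Phi_t$.
\end{lemma}

\begin{proof}
Since $K$ is even, the value of the left side at $x$ is
\[
\frac12\sum_aK(a)\big(\Theta_t^2(x+a)+\Theta_t^2(x-a)-2\Theta_t^2(x)\big).
\]
We apply Lemma \ref{lem kernel}(iv). If $|a|\le|x|/2$, the bracket is $\OO_\prec(W^{-2}\jb a^2\Phi_t(x))$. If $|a|>|x|/2$, then $\jb x$ and $\jb{x\pm a}$ are $\OO(\jb a)$. So each of the three terms obeys the same bound, except for terms $\Theta_t^2(b)$ with $b=x\pm a$ and $|b|<|x|/2$. By \eqref{sums}, the non-exceptional terms contribute $\OO_\prec(\eta_s^{-2}\Phi_t(x))$. By \eqref{doubling} and \eqref{sums}, the exceptional ones contribute at most
\[
C\Phi_s(x)\sum_{|b|\le|x|}\Theta_t^2(b)\prec W^{-4}(\jb x\wedge\ell_t)^4\Phi_s(x)\lesssim\eta_s^{-2}\Phi_t(x).\qedhere
\]
\end{proof}

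The law of $H_s$ and the matrices $S,A,S'$ are invariant under translations and under $x\mapsto-x$. So $\E F_s$ is translation invariant with an even kernel. Let $\sigma_s$ be its row sum. Taking expectations in \eqref{duhamel} with $t_0=0$, we get
\[
\E\Delta_t=\int_0^t\big(I+2(t-s)\Theta_t+(t-s)^2\Theta_t^2\big)\,\E F_s\,\dd s .
\]
We bound the first two terms by \eqref{Ubound} and apply Lemma \ref{lem even} to the third. This gives
\begin{equation}\label{mean1}
\E\Delta_t=\alpha\,\Theta_t^2+\OO_\prec(\rho\,\Phi_t),\qquad \alpha:=\int_0^t(t-s)^2\sigma_s\,\dd s .
\end{equation}
To bound the number $\alpha$, take row sums in \eqref{mean1}. The row sum of $\Theta_t^2$ is $\eta_t^{-2}$, and that of $\Phi_t$ is $\OO(\eta_t^{-1})$. By Ward's identity, the row sum of $\E\Delta_t$ is
\[
\frac{\E\im(G_t)_{00}}{\eta_t\im m}-\frac1{\eta_t}=\frac{\E\im(\Gc_t)_{00}}{\eta_t\im m}=\OO(\Psi\eta_t^{-1}).
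\]
Since $\Psi\le\rho$, we find $\alpha\prec\rho\,\eta_t$. As $\Theta_t^2\lesssim\eta_t^{-1}\Phi_t$, we conclude that
\begin{equation}\label{mean}
\E\Delta_t\prec\rho\,\Phi_t .
\end{equation}

\subsection{Proof of Lemma \ref{lem high}}

The fluctuation $\wt\Delta_s:=\Delta_s-\E\Delta_s$ solves \eqref{flow} with $F_s$ replaced by $F_s-\E F_s$. Put $k:=d$. The Poincar\'e inequality \eqref{poincare} and the second bound in \eqref{grad} give
\begin{equation}\label{macro}
\mathcal Z_s:=\Theta_s^k\wt\Delta_s\Theta_s^k\prec\rho\,\eta_s^{-2k}\Phi_s,\qquad s\le t .
\end{equation}
We truncate the Neumann series of the propagator \eqref{defU} and set
\[
N_s:=\sum_{j=0}^{k-1}(t-s)^j\Theta_s^j .
\]
By \eqref{conv}, $N_s\Phi_s\lesssim\Phi_s$. Moreover,
\[
U_s-N_s=(t-s)^k\Theta_s^kU_s,\qquad (\partial_s+\Theta_s)N_s=k(t-s)^{k-1}\Theta_s^k=:R_s .
\]
The second identity holds because $\partial_s\Theta_s=\Theta_s^2$, so that the sum telescopes.

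Now consider the process $U_s\wt\Delta_sN_s+N_s\wt\Delta_sU_s-N_s\wt\Delta_sN_s$. It vanishes at $s=0$ and equals $\wt\Delta_t$ at $s=t$. Since $(\partial_s+\Theta_s)U_s=0$, the part of its drift that does not come from $F_s-\E F_s$ is
\[
(U_s-N_s)\wt\Delta_sR_s+R_s\wt\Delta_s(U_s-N_s)=k(t-s)^{2k-1}(U_s\mathcal Z_s+\mathcal Z_sU_s).
\]
With $\dd\Xi_s:=(F_s-\E F_s)\,\dd s+\dd M_s$, we therefore have
\[
\wt\Delta_t=\int_0^t\big(U_s\,\dd\Xi_s\,N_s+N_s\,\dd\Xi_s\,U_s-N_s\,\dd\Xi_s\,N_s\big)
+k\int_0^t(t-s)^{2k-1}(U_s\mathcal Z_s+\mathcal Z_sU_s)\,\dd s .
\]
No term contains $U_s$ twice. By the first bound in \eqref{Ubound}, both $U_s\Phi_sN_s$ and $N_s\Phi_sN_s$ are $\OO(\Phi_t)$. So the first integral is $\OO_\prec(\rho\,\Phi_t)$, by \eqref{force} with $\beta=1$ and the bound on $\E F_s$. By \eqref{macro} and \eqref{Ubound}, the second integrand is $\OO_\prec(\rho\,\eta_s^{-1}\Phi_t)$. Hence $\wt\Delta_t\prec\rho\,\Phi_t$. Together with \eqref{mean} and a union bound over $x,y$, this gives $J_t\prec\rho$. \qed

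\section{Continuity estimate}\label{sec cont}

\subsection{Proof of Lemma \ref{lem entry}}

This is the usual Schur complement argument; compare \cite{EKYY,YY}. All bounds below are asserted on $\Omega_t$. There $|G_{xx}|\asymp1$, and $SPS\lesssim\Phi_t$ by \eqref{SPS}. Let $G^{(x)}$ be the resolvent of $H_t$ with row and column $x$ removed. It is independent of that row, and for $a,y\ne x$,
\begin{gather*}
G_{xy}=-G_{xx}\sum_{a\ne x}h_{xa}G^{(x)}_{ay},\qquad
G^{(x)}_{ay}=G_{ay}-\frac{G_{ax}G_{xy}}{G_{xx}},\\
\frac1{G_{xx}}=h_{xx}-z_t-\sum_{a,b\ne x}h_{xa}G^{(x)}_{ab}h_{bx}.
\end{gather*}
A centered Gaussian polynomial of degree at most two is $\OO_\prec$ of its standard deviation. We use this conditionally on $G^{(x)}$, before restricting to $\Omega_t$.

For $x\ne y$, the first two identities give
\[
P_{xy}\prec\sum_{a\ne x}s_{xa}|G^{(x)}_{ay}|^2\lesssim(SP)_{xy}+\Psi^2P_{xy}.
\]
Hence $P_{xy}\prec(SP)_{xy}$. The same argument for columns, together with $P_{xx}\lesssim1$, gives $P\prec I+PS$. Thus for $x\ne y$,
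\[
P_{xy}\prec(S+SPS)_{xy}\lesssim\Phi_t(x-y).
\]

For the diagonal entries, let $v_x:=\Gc_{xx}$. The quadratic form in the third identity has conditional mean
\[
t\sum_{a\ne x}s_{xa}G^{(x)}_{aa}=tm+t(Sv)_x+\OO(\Psi^2).
\]
Its conditional variance is at most
\[
\sum_{a,b\ne x}s_{xa}|G^{(x)}_{ab}|^2s_{bx}\lesssim(SPS)_{xx}+\Psi^4\lesssim W^{-d}.
\]
Also $h_{xx}\prec W^{-d/2}$ and $1/G_{xx}=m^{-1}-m^{-2}v_x+\OO(\Psi^2)$. Since $-z_t=tm+m^{-1}$, it follows that $v_x-tm^2(Sv)_x\prec W^{-d/2}$. By Lemma \ref{lem kernel}(i), $(1-tm^2S)^{-1}$ is bounded on $\ell^\infty$. Hence $v_x\prec W^{-d/2}=\sqrt{\Phi_t(0)}$. \qed

\subsection{Proof of Lemma \ref{lem cont}}

Let $t\in[t_0,t_1]$. By \eqref{Ubound}, $U_s\Phi_sU_s\lesssim\lambda\Phi_t$ for $s\in[t_0,t]$. Then \eqref{duhamel}, the assumption $J_{t_0}\prec\rho$, and \eqref{force} with $\beta=\lambda$ give $\one(\Omega_t)J_t\prec\lambda\rho$. By \eqref{param} and Lemma \ref{lem entry}, the implication
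\begin{equation}\label{margin}
\Omega_t\quad\Longrightarrow\quad\Lambda_t\le\lambda/2\ \text{ and }\ J_t\le\rho^{1/2}/2
\end{equation}
holds w.h.p.\ for each such $t$.

Both $\Lambda_t$ and $J_t$ are Lipschitz functions of $(t,H_t)$ with constant $W^C$. Divide $[t_0,t_1]$ into $\lceil W^{C'}\rceil$ equal intervals, with $C'$ a large constant. By the Gaussian tail bound for the maximum of Brownian motion, w.h.p.\ both functions vary by at most $\rho$ on every interval. By a union bound, w.h.p.\ \eqref{margin} holds at all endpoints. On the intersection of these two events with $\Omega_{t_0}$, the event $\Omega_t$ passes from each endpoint to the next. So $\Omega_{t_1}$ holds w.h.p. \qed

\appendix

\section{Proof of Lemma \ref{lem kernel}}\label{app}

Write $\varphi^\vee(y):=(2\pi)^{-d}\int\varphi(q)e^{\ii q\cdot y}\dd q$, so that $f_{W,L}(x)=Z_{W,L}^{-1}W^{-d}\psi^\vee(x/W)$. Below, $D$ is arbitrarily large. Errors $\OO(W^{-D})$ can be ignored, since each claimed bound is at least $W^{-C}$.

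As $\psi$ is a Schwartz function and $L\ge W^{1+\e/2}$, Poisson summation shows that $Z_{W,L}=1+\OO(W^{-D})$, and that the eigenvalues of $S$ are
\[
\psi(Wp)+\OO(W^{-D}),\qquad p\in(2\pi/L)\Z^d\cap(-\pi,\pi]^d .
\]
The points $x/W$ become dense in $\R^d$ as $W\to\infty$, so $f_{W,L}\ge0$ can hold for large $W$ only if $\psi^\vee\ge0$. Thus $\psi$ is the Fourier transform of a probability density, and $\psi\ge-1+2c$ for some $c>0$. The spectrum of $S$ and the range of $\psi$ both lie in $[-1+c,1]$. For $\xi$ in this interval, $|1-tm^2\xi|\gtrsim1$ by compactness, since $\im m\ge c_\kappa$.

Let $g(\xi)$ be one of the functions
\[
\xi,\qquad \frac{\xi}{1-tm^2\xi},\qquad \Big(\frac{\xi}{1-t\xi}\Big)^j\quad(j=1,2).
\]
Each vanishes at $0$ and has Lipschitz constant at most $W^C$ on $[-1+c,1]$. Hence the kernel of $g(S)$ is $g^\sharp(x)+\OO(W^{-D})$, where
\begin{equation}\label{poisson}
g^\sharp(x):=\frac1{L^d}\sum_{p\in(2\pi/L)\Z^d}g(\psi(Wp))e^{\ii p\cdot x}=\frac1{W^d}\sum_{n\in\Z^d}(g\circ\psi)^\vee\Big(\frac{x+nL}W\Big).
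\end{equation}
This is a smooth periodic function of $x\in\R^d$.

\medskip\noindent{\bf Proof of (i).}
For the first two choices of $g$, the function $g\circ\psi$ has uniformly bounded Schwartz seminorms. So $g(S)$ is local by \eqref{poisson}.

\medskip\noindent{\bf Proof of (ii).}
Let $\mathsf T_e$ be the shift by $e$, where $e$ ranges over the $2d$ unit vectors of $\Z^d$. Define
\[
A:=\prod_e\big(I+W(I-\mathsf T_e)\big)^{-1}=\prod_e\sum_{n\ge0}\frac{W^n\,\mathsf T_e^n}{(1+W)^{n+1}},\qquad S':=A^{-2}S .
\]
The kernel of $A$ is the periodization of a product of $d$ even probability distributions on $\Z$, each bounded by $CW^{-1}e^{-c|x_i|/W}$. So $A$ has the stated properties. In \eqref{poisson} with $g(\xi)=\xi$, each factor $W(I-\mathsf T_e)$ replaces $\psi^\vee$ by an average of translates of one of its first derivatives, over a distance $1/W$. Hence $S'$ is local.

\medskip\noindent{\bf Proof of (iii) and (iv).}
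The Neumann series gives $\Theta_t\ge0$. Take $g(\xi)=(\xi/(1-t\xi))^j$. Assumption \ref{assS} gives $1-t\psi(q)\gtrsim\min\{1,\eta_t+|q|^2\}$, and the first derivatives of $\psi$ are $\OO(|q|)$. Therefore, for each multi-index $\alpha$,
\begin{equation}\label{symbol}
|\partial^\alpha(g\circ\psi)(q)|\lesssim(\eta_t^{1/2}+|q|)^{-2j-|\alpha|}(1+|q|)^{-D}.
\end{equation}
The case $j=1$, $\alpha=0$ bounds the entries of $(\eta_t\Theta_t)^d$ by $CL^{-d}\sum_p(1+\ell_t|p|)^{-2d}\lesssim\ell_t^{-d}$, where we used $\ell_t\le L$.

Next fix a multi-index $\beta$ and put $\nu:=d-2j+|\beta|\ge d-4\ge0$. Split $g\circ\psi$ smoothly into pieces on which $\eta_t^{1/2}+|q|\asymp\mu$, for $\mu=2^i\eta_t^{1/2}$ and $i\ge0$. By \eqref{symbol} and integration by parts, one piece contributes to $\partial^\beta(g\circ\psi)^\vee(y)$ at most
\[
C\mu^\nu(1+\mu)^{-D}(1+\mu|y|)^{-D}\le C\mu^\nu(1+\mu r)^{-D},\qquad r:=1+|y| .
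\]
The sum over $\mu$ is $\OO\big(r^{-\nu}(1+\eta_t^{1/2}r)^{-5}\big)$, with an extra factor $\log W$ if $\nu=0$. Since $\nu+5>d$ and $\ell_t\le L$, the sum of these bounds over $n$ in \eqref{poisson} is comparable to its largest term. Thus
\[
|\partial^\beta g^\sharp(x)|\lesssim W^{-2j}\jb x^{-\nu}(1+|x|/\ell_t)^{-5},
\]
again with an extra $\log W$ if $\nu=0$. The case $j=1$, $\beta=0$ gives $\Theta_t\lesssim\Phi_t$. The case $j=2$, $\beta=0$ gives the first bound in (iv). The case $j=2$, $|\beta|=2$, together with Taylor's formula and \eqref{doubling}, gives the second. \qed

\end{document}
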